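# Triple Massey products and the signs of four square roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins and Wickelgren proved that a mod 2 triple Massey product $\langle a,b,c\rangle$ over a field contains $0$ if and only if $b$ is, up to a square, a norm from the biquadratic algebra defined by $a$ and $c$. We give a one-page proof that uses only the Galois correspondence and the fact that quadratic extensions are generated by square roots. The Galois group permutes the square roots of the four factors of the norm, up to sign. When these signs are written as a polynomial in two variables over $\mathbb F_2$, its coefficients are exactly the cochains that make the Massey product vanish.

## 1. Introduction

Let $F$ be a field of characteristic $\ne2$, with separable closure $F_s$, and put $G=\operatorname{Gal}(F_s/F)$. For $a,b,c\in F^\times$, let $\langle a,b,c\rangle\subseteq H^2(G,\mathbb F_2)$ be the triple Massey product of their Kummer classes. Let $X(a,b,c)\subset\mathbb G_m\times\mathbb A^4$ be given by

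$$bx^2=(y_1^2-ay_2^2+cy_3^2-acy_4^2)^2-c\,(2y_1y_3-2ay_2y_4)^2 .$$

**Theorem 1** (Hopkins–Wickelgren [HW, Theorem 1.1]). *The scheme $X(a,b,c)$ has an $F$-point if and only if $\langle a,b,c\rangle$ is defined and contains $0$.*

### Previous work

The proof in [HW] uses Dwyer's theorem [Dw] to pass to the group $U_4$ of upper unitriangular $4\times4$ matrices over $\mathbb F_2$. It identifies $X$ by computing a ring of invariants of $U_4$. It then applies Hilbert 90 for $\mathrm{GL}_4$ and a general position argument, with separate counts for finite fields and for $\mathbb F_3$. Using a Hasse principle of Leep and Wadsworth, Hopkins and Wickelgren deduce that over a global field every defined product $\langle a,b,c\rangle$ contains $0$.

Mináč and Tân [MT1] extended this vanishing statement to all fields. One of their proofs exhibits a point of $X$ and invokes [HW]. The other uses Galois extensions constructed in [GLMS]. Efrat and Matzri [EM1] gave a proof by central simple algebras. Vanishing for all primes was proved in [Ma, EM2, MT2], and again in [MT3, MS1]. The lectures [MS2, §§1.4–1.6] give a short account using Galois algebras.

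These results give a second route to Theorem 1. The vanishing theorem, the norm criterion for quaternion algebras and the point of [MT1] together show that each condition is equivalent to $(a,b)=(b,c)=0$ in $\operatorname{Br}(F)$.

### What is new

The contribution is the proof of Theorem 1 in §2. It starts from the cochain definition of the Massey product and obtains both implications from a single identity, (2) below.

- It needs no unipotent group, invariant theory, nonabelian Hilbert 90, Brauer group, corestriction or earlier theorem on Massey products.
- It has no case distinctions. Finite fields, and triples that are dependent modulo squares, are treated along with all others.

The later sections are not needed for Theorem 1. They recover the other principal results of [HW] by the same method: the vanishing theorem, in the stronger form of [MT1], the universal torsor, and the implication that holds over rings. We also extend the full equivalence from fields to a class of rings that includes all connected semilocal $\mathbb Z[1/2]$-algebras.

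The structure behind the proof is known. The group $U_4$ is the wreath product $\mathbb Z/2\wr(\mathbb Z/2)^2$ (compare [GM, §3]), and its representation by signed permutations occurs in [HW, §2]. The summation over orbits in §2.4 is the usual idea behind Shapiro's lemma. The step I have not found in the literature is the use of the indexing (4), which turns the Massey equations into the coefficients of the composition law for signs.

## 2. Proof of Theorem 1

Fix square roots $\alpha,\beta,\gamma\in F_s$ of $a,b,c$. The Kummer classes are the homomorphisms $A,B,C\colon G\to\mathbb F_2$ given by

$$g\alpha=(-1)^{A_g}\alpha,\qquad g\beta=(-1)^{B_g}\beta,\qquad g\gamma=(-1)^{C_g}\gamma .$$

Throughout, the indices $i,j$ range over $\mathbb F_2$.

### 2.1. The Massey equations

By definition, $\langle a,b,c\rangle$ is defined and contains $0$ if and only if there are continuous cochains $p,q,r\colon G\to\mathbb F_2$ with $\delta p=A\cup B$, $\delta q=B\cup C$ and $\delta r=A\cup q+p\cup C$. Written out, these equations are

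$$\begin{aligned}
p_{gh}&=p_g+p_h+A_gB_h,\\
q_{gh}&=q_g+q_h+B_gC_h,\\
r_{gh}&=r_g+r_h+A_gq_h+p_gC_h .
\end{aligned}\tag{1}$$

Put

$$e_g(i,j)=r_g+i\,q_g+j\,p_g+ij\,B_g .$$

Every function $\mathbb F_2^2\to\mathbb F_2$ is uniquely a linear combination of $1,i,j,ij$, and the coefficient of $ij$ is the sum of its four values. So choosing $p_g,q_g,r_g$ is the same as choosing a function $e_g$ whose values sum to $B_g$. Moreover, (1) is equivalent to

$$e_{gh}(i,j)=e_h(i+A_g,\,j)+e_g(i,\,j+C_h).\tag{2}$$

Indeed, the right side of (2) expands to

$$(r_g+r_h+A_gq_h+p_gC_h)+i\,(q_g+q_h+B_gC_h)+j\,(p_g+p_h+A_gB_h)+ij\,B_{gh}.$$

### 2.2. The points of $X$

Over $F_s$, make the invertible linear change of coordinates

$$Y_{ij}=y_1+(-1)^iy_2\alpha+(-1)^jy_3\gamma+(-1)^{i+j}y_4\alpha\gamma .$$

The right side of the equation of $X$ is $\prod Y_{ij}$. Also $g(Y_{ij}(y))=Y_{i+A_g,\,j+C_g}(gy)$ for $y\in F_s^4$. Hence an $F$-point of $X(a,b,c)$ is the same as an element $x\in F^\times$ together with four elements $Y_{ij}\in F_s^\times$ such that

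$$\prod Y_{ij}=bx^2,\qquad gY_{i+A_g,\,j}=Y_{i,\,j+C_g}\quad\text{for all }g\in G.\tag{3}$$

### 2.3. From a point to cochains

Given (3), choose square roots $z_{ij}\in F_s^\times$ of the $Y_{ij}$. There are unique functions $e_g\colon\mathbb F_2^2\to\mathbb F_2$, locally constant in $g$, such that

$$g\,z_{i+A_g,\,j}=(-1)^{e_g(i,j)}\,z_{i,\,j+C_g}.\tag{4}$$

Multiply these four equations. Since $\prod z_{ij}=\pm\beta x$, the values of $e_g$ sum to $B_g$. Applying first $h$ and then $g$ gives

$$z_{i+A_g+A_h,\,j}\ \overset{h}{\longmapsto}\ (-1)^{e_h(i+A_g,\,j)}\,z_{i+A_g,\,j+C_h}\ \overset{g}{\longmapsto}\ (-1)^{e_h(i+A_g,\,j)+e_g(i,\,j+C_h)}\,z_{i,\,j+C_h+C_g}.$$

Comparing with (4) for $gh$, we obtain (2). Thus $\langle a,b,c\rangle$ is defined and contains $0$.

### 2.4. From cochains to a point

Suppose that (1), and hence (2), holds. Let $V$ be the $F_s$-vector space with basis the four symbols $[i,j]$. For $g\in G$, define an additive map $V\to V$ by

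$$g*\bigl(\lambda\,[i+A_g,\,j]\bigr)=(-1)^{e_g(i,j)}\,g(\lambda)\,[i,\,j+C_g]\qquad(\lambda\in F_s).$$

By the computation just made, (2) says that $g*(h*v)=(gh)*v$. It also gives $e_1=0$, so this is an action of $G$. The action permutes the four coordinate lines, and each line has stabilizer

$$H=\ker A\cap\ker C=\operatorname{Gal}(F_s/F(\alpha,\gamma)).$$

Fix $(i,j)$. By (2), the map $h\mapsto e_h(i,j)$ is a continuous homomorphism $H\to\mathbb F_2$. It cuts out an extension of $F(\alpha,\gamma)$ of degree at most $2$, which is generated by a square root. So there is $\lambda\in F_s^\times$ with $h\lambda=(-1)^{e_h(i,j)}\lambda$ for all $h\in H$.

The vector $\lambda[i,j]$ is therefore fixed by $H$. Its $G$-orbit consists of exactly one nonzero vector on each line in the $G$-orbit of $F_s[i,j]$. Choose one such orbit of vectors for each orbit of coordinate lines, and add all these vectors. The sum is a $G$-fixed vector $\sum z_{ij}[i,j]$ with every $z_{ij}\neq0$.

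Being fixed means exactly that (4) holds. Multiplying the four equations (4) shows that $x=\beta^{-1}\prod z_{ij}$ is fixed by $G$, so $x\in F^\times$. Squaring them shows that $x$ and $Y_{ij}=z_{ij}^2$ satisfy (3). This proves Theorem 1. ∎

## 3. The vanishing theorem

**Corollary 2** ([HW] for global fields, [MT1] in general). *If $\langle a,b,c\rangle$ is defined, then it contains $0$.*

The point $u_i+v_j$ used below is that of [MT1, §5].

*Proof.* Let $p,q$ satisfy the first two equations of (1). Then $(p,0,0)$ solves (1) for the triple $(a,b,1)$, and $(0,q,0)$ solves it for $(1,b,c)$. By Theorem 1, both $X(a,b,1)$ and $X(1,b,c)$ have $F$-points. Exchanging $y_2$ and $y_3$ in $\prod Y_{ij}$ shows that $X(a,b,1)\cong X(1,b,a)$. Dividing the equations of $X(1,b,a)$ and $X(1,b,c)$ by $x^2$, we get

$$b=s^2-at^2=s'^2-ct'^2\qquad\text{with } s,t,s',t'\in F.$$

Put $u_i=s+(-1)^it\alpha$ and $v_j=s'+(-1)^jt'\gamma$. Then

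$$u_0u_1=v_0v_1=b,\qquad gu_i=u_{i+A_g},\qquad gv_j=v_{j+C_g}.$$

If $s,s'$ are not both zero, choose the sign of $s'$ so that $x=2(s+s')\ne0$, and put $Y_{ij}=u_i+v_j$. Then

$$Y_{0j}Y_{1j}=v_0v_1+2sv_j+v_j^2=xv_j,$$

so (3) holds.

If $s=s'=0$, then $\{u_0,u_1\}$ and $\{v_0,v_1\}$ both consist of the two square roots of $-b$. Put $Y_{ij}=u_i$ when $u_i=v_j$, and $Y_{ij}=1$ otherwise. Then $\prod Y_{ij}=u_0u_1=b$, so (3) holds with $x=1$.

In both cases Theorem 1 gives the result. ∎

## 4. The universal torsor, and rings

Write an element of $U_4$ as

$$g=\begin{pmatrix}1&A_g&p_g&r_g\\0&1&B_g&q_g\\0&0&1&C_g\\0&0&0&1\end{pmatrix}.$$

Matrix multiplication says that $A,B,C$ are homomorphisms and that (1) holds. So (2) holds on $U_4$.

Let $R$ be a commutative $\mathbb Z[1/2]$-algebra, let $a,b,c\in R^\times$, and put $E=R[\alpha,\gamma]/(\alpha^2-a,\gamma^2-c)$. An $R$-point $(x,y)$ of $X(a,b,c)$ gives four units $Y_{ij}\in E$ with product $bx^2$. Put

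$$T=E[z_{00},z_{01},z_{10},z_{11}]/(z_{ij}^2-Y_{ij}).$$

**Proposition 3** (compare [HW, §2]). *The scheme $\operatorname{Spec}T$ is a $U_4$-torsor over $R$. Its pushforward along $(A,B,C)\colon U_4\to\mathbb F_2^3$ is the torsor of square roots of $a,b,c$.*

*Proof.* Let $g\in U_4$ act by $g\alpha=(-1)^{A_g}\alpha$, $g\gamma=(-1)^{C_g}\gamma$ and (4). These formulas respect the relations of $T$, and they define an action by (2).

The algebra $T$ is obtained by adjoining six square roots of units, so it is finite étale of degree $64=|U_4|$. If $g$ fixes a geometric point, then $A_g=C_g=0$ because $\alpha,\gamma$ are units. Then $e_g=0$ because the $z_{ij}$ are units, so $g=1$. Thus $U_4$ acts simply transitively on every geometric fibre, and $\operatorname{Spec}T$ is a torsor.

Finally, $\beta=x^{-1}\prod z_{ij}$ satisfies $\beta^2=b$ and $g\beta=(-1)^{B_g}\beta$. So $(\alpha,\beta,\gamma)$ defines an equivariant map to the torsor of square roots of $a,b,c$, which identifies the pushforward. ∎

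Apply this to the tautological point of the whole family $\mathcal X$, in which $a,b,c$ are invertible variables. Then $T$ is the Laurent polynomial ring in $\alpha,\beta,\gamma$ and the $z_{ij}$, and we obtain the torsor $\mathbb G_m^7\to\mathcal X$ of [HW].

Its universality over fields is the content of §2.4. Given a continuous homomorphism $\rho\colon G\to U_4$ lifting the three Kummer characters, that argument produces an $F$-point of $X(a,b,c)$ and a solution of (4). The solution is an $F$-algebra map $\varphi\colon T\to F_s$ with $g\circ\varphi=\varphi\circ\rho(g)$. So the fibre at this point is the torsor classified by $\rho$.

Now assume that $\operatorname{Spec}R$ is connected, and take Massey products in the continuous cochains of $G=\pi_1^{\text{ét}}(\operatorname{Spec}R)$. The first assertion below is in [HW, §2], where the converse is proved only for fields.

**Proposition 4.** *If $X(a,b,c)(R)\neq\emptyset$, then $\langle a,b,c\rangle$ is defined and contains $0$. The converse holds if $\operatorname{Pic}(E)[2]=0$, and in particular if $R$ is semilocal.*

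*Proof.* Let $R_s$ be the ring of the universal pro-finite-étale cover of $\operatorname{Spec}R$. Then $R_s^G=R$, and every unit of $R_s$ is a square. The only square roots of $1$ in $R_s$ are $\pm1$, since $R_s$ is connected and $2$ is invertible. Hence §§2.1–2.3 apply with $R_s$ in place of $F_s$.

Section 2.4 also applies, with "unit" in place of "nonzero", provided the unit $\lambda$ exists. The ring $L=R_s^H$ is a direct factor of $E$, and the Kummer sequence gives an exact sequence

$$L^\times\longrightarrow\operatorname{Hom}_{\mathrm{cont}}(H,\mathbb F_2)\longrightarrow\operatorname{Pic}(L)[2].$$

If $\operatorname{Pic}(E)[2]=0$, the first map is onto, and we can take for $\lambda$ a square root of a suitable unit of $L$. If $R$ is semilocal, then so is $E$, and $\operatorname{Pic}(E)=0$. ∎

## References

[Dw] W. G. Dwyer, *Homology, Massey products and maps between groups*, J. Pure Appl. Algebra 6 (1975), 177–190.

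[EM1] I. Efrat and E. Matzri, *Vanishing of Massey products and Brauer groups*, arXiv:1410.0502.

[EM2] I. Efrat and E. Matzri, *Triple Massey products and absolute Galois groups*, J. Eur. Math. Soc. 19 (2017), 3629–3640.

[GLMS] W. Gao, D. B. Leep, J. Mináč and T. L. Smith, *Galois groups over nonrigid fields*, in: Valuation Theory and its Applications II, Fields Inst. Commun. 33, Amer. Math. Soc., 2003.

[GM] P. Guillot and J. Mináč, *Extensions of unipotent groups, Massey products and Galois theory*, arXiv:1711.07711.

[HW] M. J. Hopkins and K. G. Wickelgren, *Splitting varieties for triple Massey products*, J. Pure Appl. Algebra 219 (2015), 1304–1319; arXiv:1210.4964.

[Ma] E. Matzri, *Triple Massey products in Galois cohomology*, arXiv:1411.4146.

[MS1] A. Merkurjev and F. Scavia, *On the Massey Vanishing Conjecture and Formal Hilbert 90*, arXiv:2308.13682.

[MS2] A. Merkurjev and F. Scavia, *Lectures on the Massey Vanishing Conjecture*, PCMI Graduate Summer School lecture notes, 2024.

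[MT1] J. Mináč and N. D. Tân, *Triple Massey products and Galois theory*, J. Eur. Math. Soc. 19 (2017), 255–284.

[MT2] J. Mináč and N. D. Tân, *Triple Massey products vanish over all fields*, J. Lond. Math. Soc. (2) 94 (2016); arXiv:1412.7611.

[MT3] J. Mináč and N. D. Tân, *Construction of unipotent Galois extensions and Massey products*, arXiv:1501.01346.
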